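\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gl}{gl(M|N)}
\newcommand{\Y}{Y(\gl)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\small\bf A SHORT PROOF OF THE CLASSIFICATION OF\\
FINITE DIMENSIONAL IRREPS OF THE $gl(M|N)$ SUPER YANGIAN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~B.~Zhang's classification of the finite dimensional irreducible
representations of $\Y$ is proved directly from the defining relations.
One commutator identity shows that, in a finite dimensional module, a
power of a certain first order difference operator annihilates the
constant $1$. The Drinfeld polynomial is the reciprocal of the last
nonzero iterate. No use is made of the classification for $Y(gl(2))$ or
$Y(gl(1|1))$, of irreducibility criteria for tensor products, of
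Drinfeld's generators, or of a basis theorem for the Yangian.

\medskip\noindent
{\bf Mathematics subject classifications}: 17B37, 17B10, 81R50
\end{abstract}

\section{Introduction}

The finite dimensional irreducible representations (irreps) of the super
Yangian $\Y$ were classified by Zhang \cite{Z}. Each is determined by a
highest weight, and the weights which occur are singled out by polynomial
conditions at the even simple roots and a rationality condition at the odd
one. Our purpose is to give a short and complete proof of this result for
all $M,N\ge1$.

The hard step is the necessity of the polynomial conditions. In \cite{Z},
and in the later account \cite{Modd}, it is taken from the theorem of
Tarasov and Drinfeld \cite{T,D}. The standard proof of that theorem for
$Y(gl(2))$, found in \cite[Section 3.3]{Mbook}, first shows that the ratio
of the two components of the highest weight is rational. It then
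establishes the irreducibility of suitably ordered tensor products of
evaluation modules, and reads the conditions off from the factors.
Recently Gradov and Ilin \cite{GI}, following the method of Chari and
Pressley \cite{CP}, gave a direct proof in Drinfeld's presentation of
$Y(sl(2))$. It rests on a commutator calculation of several pages and a
comparison of two recursions. A Garland type identity in the same
presentation was obtained by Chang, Hu and Hu \cite{CHH} in their study of
integral forms.

We replace this step by Lemma \ref{string}, whose proof takes a few lines
in the original generators. It implies that the highest vector $\xi$ of a
$Y(gl(2))$-module of weight $(\rho(u),1)$ satisfies
\[
\bigl(T_{12}^{(1)}\bigr)^m\,T_{21}(u+m-1)\cdots T_{21}(u)\,\xi
 = m!\,(\nabla^m1)(u)\,\xi ,
\]
where $(\nabla g)(u)=\rho(u)g(u+1)-g(u)$. In a finite dimensional module
the left side vanishes for large $m$, and the polynomial appears at once,
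without any preliminary proof that $\rho$ is rational.

Section 2 recalls the algebra and the few facts about it that we need.
Section 3 proves the classification: highest weight theory in subsection
3.1, and the finite dimensionality criterion, which is the main theorem, in
subsection 3.2. Section 4 records a formula for the Drinfeld polynomials
that comes out of the proof.

Several ingredients are due to others. The action of $T_{12}^{(1)}$ on
products of lowering operators is classical in the algebraic Bethe Ansatz
\cite{FT}. The scalar identity displayed above can be viewed as the
specialization, to a string of rapidities, of Kostov's formula
\cite[(3.25)]{K} for the scalar product of a Bethe vector with a descendant
of the vacuum. A two term commutator formula of the same shape as Lemma
\ref{string}, for powers of a Drinfeld current, occurs in
\cite[Section 3.2]{CHH}, and both \cite{GI} and \cite{CHH} treat the
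Drinfeld polynomial first as a formal series. The rationality argument at
the odd root is the usual one \cite{Z11,Mbook}. The highest weight theory
and the proof of sufficiency are streamlined versions of those in \cite{Z}.
What we believe to be new is the route from the defining relations to the
polynomials, through the symmetry argument of Lemma \ref{string} and the
operator $\nabla$.

\section{Structure of $\Y$}
\subsection{Definition}

We work over $\C$. Put $n=M+N$, let $[a]=0$ for $1\le a\le M$ and $[a]=1$
for $M<a\le n$, and write $\ep_a=(-1)^{[a]}$. Nazarov's super Yangian
$Y=\Y$ \cite{N} has generators $T_{ab}^{(r)}$, $r\ge1$, of parity
$[a]+[b]$. In terms of the series
$T_{ab}(u)=\sum_{r\ge0}T_{ab}^{(r)}u^{-r}$, with
$T^{(0)}_{ab}=\delta_{ab}$, its defining relations are
\begin{multline}\label{rel}
(u-v)\,[T_{ab}(u),T_{cd}(v)\}\\
=(-1)^{[a][b]+[a][c]+[b][c]}
\bigl(T_{cb}(u)T_{ad}(v)-T_{cb}(v)T_{ad}(u)\bigr),
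\end{multline}
where $[\ ,\ \}$ is the graded commutator. The series used in \cite{Z} are
$t^a_b(u)=\ep_aT_{ab}(u)$.

Shifted series such as $T_{ab}(u+1)$ are expanded in powers of $u^{-1}$.
A factor $u-v-\gamma$, $\gamma\in\C$, may always be cancelled from an
identity of series in $u^{-1},v^{-1}$, as one sees by looking at the
highest power of $u$.

Each of the following formulas defines an algebra homomorphism
(see \cite{N} or \cite[Section 2]{Modd}):
\begin{align}
Y&\to Y, & T_{ab}(u)&\mapsto f(u)\,T_{ab}(u),
   \quad f\in 1+u^{-1}\C[[u^{-1}]],\label{twist}\\
Y&\to Y\otimes Y, & T_{ab}(u)&\mapsto
   \textstyle\sum_k T_{ak}(u)\otimes T_{kb}(u),\label{cop}\\
Y&\to U(\gl), & T_{ab}(u)&\mapsto \delta_{ab}+\ep_aE_{ab}\,u^{-1}.
   \label{ev}
\end{align}
Here the $E_{ab}$ are the matrix units of $\gl$. These three maps and the
Poincar\'e--Birkhoff--Witt (PBW) theorem for Lie superalgebras are the only
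results we quote.

The coefficient of $u^0$ in (\ref{rel}), for $b=a$, reads
$[\ep_aT_{aa}^{(1)},T_{cd}(v)]=(\delta_{ac}-\delta_{ad})T_{cd}(v)$.
Hence the element $h=-\sum_a a\,\ep_aT_{aa}^{(1)}$ satisfies
\begin{equation}\label{h}
[h,T_{ab}(u)]=(b-a)\,T_{ab}(u).
\end{equation}
We call $T_{ab}^{(r)}$ raising, diagonal or lowering according as $a<b$,
$a=b$ or $a>b$.

\subsection{Ordered products}

The PBW theorem for $Y$ was stated in \cite{Z}, and its proof was completed
by Gow \cite{G}. We only need the easy spanning statement.

\begin{lemma}\label{span}
$Y$ is spanned by the products $y_-y_0y_+$, where $y_-$, $y_0$, $y_+$ are
monomials, possibly empty, in the lowering, diagonal and raising generators
respectively.
\end{lemma}

\begin{proof}
Give $T_{ab}^{(r)}$ degree $r$. Written in coefficients, (\ref{rel}) says
\[
[T_{ab}^{(r)},T_{cd}^{(s)}\}=\pm\sum_{p=0}^{\min(r,s)-1}
\bigl(T_{cb}^{(p)}T_{ad}^{(r+s-1-p)}-T_{cb}^{(r+s-1-p)}T_{ad}^{(p)}\bigr).
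\]
So adjacent factors of a monomial can be exchanged at the cost of a sign
and of terms of smaller degree. Induct on the degree.
\end{proof}

\section{Finite Dimensional Irreps}
\subsection{Highest weight irreps}

Modules are $\mathbb{Z}_2$-graded, and are not distinguished from their
parity reversals. A {\em weight} is a tuple
$\Lambda=(\ell_1,\dots,\ell_n)$ of series
$\ell_a(u)=1+\sum_{r\ge1}\ell_a^{(r)}u^{-r}$. A nonzero homogeneous vector
$\xi$ in a $Y$-module is {\em maximal of weight $\Lambda$} if
\[
T_{ab}(u)\xi=0\quad(a<b),\qquad T_{aa}(u)\xi=\ell_a(u)\xi .
\]
Such a vector satisfies $h\xi=\theta\xi$ for some $\theta\in\C$. By Lemma
\ref{span} and (\ref{h}),
\begin{equation}\label{top}
Y\xi=\C\xi\oplus\bigoplus_{j\ge1}(Y\xi)_{\theta-j},
\end{equation}
where subscripts denote eigenspaces of $h$. A submodule of $Y\xi$ is the
sum of its intersections with these eigenspaces, so a proper one lies in
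the sum over $j\ge1$. Therefore $Y\xi$ has a largest proper submodule, and
a unique irreducible quotient.\footnote{The same argument gives a largest
proper submodule among all submodules, graded or not. It is stable under
the parity operator, hence graded. For this reason the classification is
the same for ungraded modules.}

\begin{theorem}\label{hw}
A finite dimensional irreducible $Y$-module $V$ has a maximal vector, and
any two of its maximal vectors are proportional.
\end{theorem}

\begin{proof}
Let $V_0$ be the eigenspace of $h$ for an eigenvalue with largest real
part. By (\ref{h}), the raising generators kill $V_0$ and the diagonal ones
preserve it. For $a<b$, relation (\ref{rel}) gives
\[
(u-v)[T_{aa}(u),T_{bb}(v)]
=\pm\bigl(T_{ba}(u)T_{ab}(v)-T_{ba}(v)T_{ab}(u)\bigr),
\]
which vanishes on $V_0$. It also gives
$(u-v-\ep_a)[T_{aa}(u),T_{aa}(v)]=0$. Thus the diagonal generators act on
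$V_0$ as commuting even operators, and a homogeneous common eigenvector is
maximal.

Every maximal vector generates $V$. By (\ref{top}), it therefore spans the
eigenspace of $h$ whose eigenvalue has largest real part.
\end{proof}

We need two ways of producing maximal vectors from given ones. First,
twisting a module by (\ref{twist}) multiplies all the $\ell_a$ by $f$.
Second, if $\xi$ and $\xi'$ are maximal, then
$T_{ak}(u)\xi\otimes T_{kb}(u)\xi'$ vanishes unless $b\le k\le a$. So, by
(\ref{cop}), $\xi\otimes\xi'$ is maximal, and its weight is the
componentwise product of the two weights. The starting vectors are supplied
by Kac's induced modules \cite{Kac}.

\begin{lemma}\label{linear}
For every $\mu\in\C^n$ some $Y$-module has a maximal vector of weight
$(1+\mu_1u^{-1},\dots,1+\mu_nu^{-1})$. The module can be chosen finite
dimensional if, for some $1\le k<n$ and $z,\gamma\in\C$,
\begin{equation}\label{fund}
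\mu_1=\dots=\mu_k=z+\gamma,\qquad \mu_{k+1}=\dots=\mu_n=z,
\end{equation}
and either $k=M$ or $\gamma=\ep_k$.
\end{lemma}

\begin{proof}
Write $\g=\gl=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=gl(M)\oplus gl(N)$
and $\g_1$, $\g_{-1}$ are the upper and lower odd blocks. Take a purely
even $\g_0$-module $W$ with a highest weight vector $w$ of weight
$(\ep_1\mu_1,\dots,\ep_n\mu_n)$, for instance a Verma module, and let
$\g_1$ act by zero. By the PBW theorem for $\g$,
\[
U(\g)\otimes_{U(\g_0\oplus\g_1)}W\cong{\textstyle\bigwedge}(\g_{-1})\otimes W
\]
as vector spaces. Make this a $Y$-module through (\ref{ev}). Then
$1\otimes w$ is maximal of the required weight.

In case (\ref{fund}) we may take for $W$ the tensor product of a one
dimensional module with $\bigwedge^k\C^M$, $\C$ or $\bigwedge^{k-M}\C^N$,
according as $k<M$, $k=M$ or $k>M$. The induced module then has dimension
$2^{MN}\dim W<\infty$.
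\end{proof}

\begin{theorem}\label{exist}
For every weight $\Lambda$ there is, up to isomorphism, exactly one
irreducible $Y$-module $V(\Lambda)$ with a maximal vector of weight
$\Lambda$.
\end{theorem}

\begin{proof}
Let $J$ be the left ideal generated by the elements $T_{ab}^{(r)}$, $a<b$,
and $T_{aa}^{(r)}-\ell_a^{(r)}$. Every module generated by a maximal vector
of weight $\Lambda$ is a quotient of $Y/J$. In view of (\ref{top}), it is
enough to show that $1\notin J$.

If $1\in J$, then $1$ lies in the left ideal generated by those of the
above elements with $r\le K$, for some $K\ge1$. Factorize
\[
1+\sum_{r=1}^K\ell_a^{(r)}u^{-r}=\prod_{i=1}^K\bigl(1+\mu_a^{(i)}u^{-1}\bigr),
\qquad 1\le a\le n.
\]
The tensor product of the maximal vectors which Lemma \ref{linear} attaches
to $\mu^{(1)},\dots,\mu^{(K)}$ is nonzero and is killed by all those
elements. This is a contradiction.
\end{proof}

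\subsection{Finite dimensionality conditions}

Put $\rho_a=\ell_a/\ell_{a+1}$ for $1\le a<n$. These ratios determine
$\Lambda$ up to a twist (\ref{twist}).

\begin{theorem}[Zhang]\label{main}
$V(\Lambda)$ is finite dimensional if and only if there are monic
polynomials $P_a$, $a\ne M$, and coprime monic polynomials $\tilde Q$, $Q$
of equal degree, such that
\begin{equation}\label{cond}
\rho_a(u)=\frac{P_a(u+\ep_a)}{P_a(u)}\quad(1\le a<n,\ a\ne M),
\qquad \rho_M(u)=\frac{\tilde Q(u)}{Q(u)} .
\end{equation}
\end{theorem}

This is Theorem 4 of \cite{Z}, where the components of the weight are
$\lambda_a=\ep_a\ell_a$, and $\tilde Q_M=u^{-d}\tilde Q$, $Q_M=-u^{-d}Q$
with $d=\deg Q$.

The proof depends on an identity in $Y(gl(2))$, the algebra defined by
(\ref{rel}) with two even indices. Write $A,B,C,D$ for
$T_{11},T_{12},T_{21},T_{22}$, let $e$ be the coefficient of $u^{-1}$ in
$B(u)$, and set
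\[
C_m(u)=C(u+m-1)\cdots C(u+1)\,C(u),\qquad C_0(u)=1 .
\]

\begin{lemma}\label{string}
For all $m\ge1$,
\[
[e,C_m(u)]=m\,\bigl(C_{m-1}(u+1)\,A(u)-C_{m-1}(u)\,D(u+m-1)\bigr).
\]
\end{lemma}

\begin{proof}
Relations (\ref{rel}) give $(u-v-1)[C(u),C(v)]=0$, so the $C$'s commute.
They also give $[e,C(v)]=A(v)-D(v)$ and
\begin{equation}\label{AD}
\begin{aligned}
(u-v)[A(u),C(v)]&=C(u)A(v)-C(v)A(u),\\
(u-v)[C(u),D(v)]&=C(u)D(v)-C(v)D(u).
\end{aligned}
\end{equation}
By the Leibniz rule, $[e,C(u_1)\cdots C(u_m)]=S_A-S_D$, where
\[
S_X=\sum_{i=1}^m C(u_1)\cdots C(u_{i-1})\,X(u_i)\,C(u_{i+1})\cdots C(u_m).
\]

Each of $S_A$ and $S_D$ is separately symmetric in $u_1,\dots,u_m$. Indeed,
the right sides of (\ref{AD}) are antisymmetric in $u,v$, so the
commutators on the left are symmetric. Equivalently, $X(u)C(v)+C(u)X(v)$ is
symmetric for $X=A,D$. Exchanging $u_i$ and $u_{i+1}$ thus preserves the
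sum of the $i$th and $(i+1)$st terms of $S_X$, and it preserves every other
term because the $C$'s commute.

We may therefore substitute $u,u+1,\dots,u+m-1$ into $S_A$ in decreasing
order and into $S_D$ in increasing order. Setting $u=v+1$ in (\ref{AD})
gives
\[
A(v+1)C(v)=C(v+1)A(v),\qquad D(v)C(v+1)=C(v)D(v+1).
\]
Use these to move $A$ and $D$ to the right end. All $m$ terms of $S_A$
become $C_{m-1}(u+1)A(u)$, and all $m$ terms of $S_D$ become
$C_{m-1}(u)D(u+m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Necessity.} Let $V(\Lambda)$ be finite dimensional, with maximal
vector $\xi$, and fix $a$. After a twist (\ref{twist}) we may assume that
$\ell_{a+1}=1$ and $\ell_a=\rho_a$.

\smallskip
1) Let $a\ne M$. For indices in $\{a,a+1\}$ the sign in (\ref{rel}) is
$\ep_a$. Hence the series
\[
\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}=
\begin{pmatrix}T_{aa}(\ep_au)&T_{a,a+1}(\ep_au)\\
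T_{a+1,a}(\ep_au)&T_{a+1,a+1}(\ep_au)\end{pmatrix}
\]
satisfy the relations of $Y(gl(2))$. Put $\rho(u)=\rho_a(\ep_au)$. Then
$e\xi=0$, $A(u)\xi=\rho(u)\xi$ and $D(u)\xi=\xi$, so Lemma \ref{string}
gives
\[
e\,C_m(u)\xi=m\,\bigl(\rho(u)\,C_{m-1}(u+1)\xi-C_{m-1}(u)\xi\bigr).
\]
Define two operators on the field $\C((u^{-1}))$ by
\[
(\nabla g)(u)=\rho(u)g(u+1)-g(u),\qquad (\partial g)(u)=g(u+1)-g(u).
\]
Applying $e^{m-1}$ to the previous identity, we obtain by induction on $m$
\begin{equation}\label{key}
e^m\,C_m(u)\,\xi=m!\,(\nabla^m1)(u)\,\xi .
\end{equation}

By (\ref{h}), the coefficients of $C_m(u)$ lower eigenvalues of $h$ by $m$.
So $C_m(u)\xi=0$, and hence $\nabla^m1=0$, for large $m$. Let
$g=\nabla^k1$ be the last nonzero term of the sequence
$1,\nabla1,\nabla^21,\dots$, and put $P=1/g\in\C((u^{-1}))$. The equation
$\nabla g=0$ says that
\[
\rho(u)=\frac{P(u+1)}{P(u)} .
\]
Consequently $\nabla=P^{-1}\circ\partial\circ P$, and
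\begin{equation}\label{dP}
\partial^kP=P\cdot\nabla^k1=1 .
\end{equation}
Now $\partial$ preserves both summands of
$\C((u^{-1}))=\C[u]\oplus u^{-1}\C[[u^{-1}]]$. It is injective on the
second, since $\partial u^{-r}=-ru^{-r-1}+\cdots$. Hence (\ref{dP}) forces
$P$ to be a polynomial. The monic multiple $P_a(u)$ of $P(\ep_au)$
satisfies (\ref{cond}).

\smallskip
2) Let $a=M$, and write $\rho_M(u)=\sum_{r\ge0}\rho^{(r)}u^{-r}$. Relation
(\ref{rel}) gives
\[
(u-v)\,T_{M,M+1}(u)\,T_{M+1,M}(v)\,\xi=\bigl(\rho_M(u)-\rho_M(v)\bigr)\xi ,
\]
that is, $T_{M,M+1}^{(r)}T_{M+1,M}^{(s)}\xi=-\rho^{(r+s-1)}\xi$ for all
$r,s\ge1$. As the module is finite dimensional, there is a nontrivial
linear relation $\sum_{s=1}^Kc_sT_{M+1,M}^{(s)}\xi=0$. Applying
$T_{M,M+1}^{(r)}$ to it, we find $\sum_sc_s\rho^{(r+s-1)}=0$ for all
$r\ge1$. This says that $\rho_M(u)\sum_sc_su^{s-1}$ contains no negative
powers of $u$. So $\rho_M$ is a rational function with value $1$ at
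infinity, and in lowest terms it has the form required in (\ref{cond}).

\medskip
{\em Sufficiency.} Assume (\ref{cond}) and split the polynomials into
linear factors. Each $\rho_k$ becomes a finite product of fractions
$(u+z+\gamma)/(u+z)$, with $\gamma=\ep_k$ whenever $k\ne M$. The weight
given by (\ref{fund}) has this fraction as its $k$th ratio, and its other
ratios are $1$.

Form the tensor product of the corresponding finite dimensional modules of
Lemma \ref{linear}, one for each fraction. (If there are none, take the
trivial module.) It has a maximal vector whose weight has the ratios
$\rho_1,\dots,\rho_{n-1}$, and after a twist (\ref{twist}) this weight is
$\Lambda$. By Theorem \ref{exist}, $V(\Lambda)$ is a quotient of the
submodule generated by that vector, so it is finite dimensional.
\end{proof}

Together, Theorems \ref{hw}, \ref{exist} and \ref{main} show that
$\Lambda\mapsto V(\Lambda)$ is a bijection from the weights satisfying
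(\ref{cond}) to the isomorphism classes of finite dimensional irreps.

\section{A Formula for the Polynomials}

The proof also expresses each Drinfeld polynomial through a single matrix
element. By (\ref{dP}), $P$ has degree $k$ and leading coefficient $1/k!$.
Take $m=k$ in (\ref{key}) and undo the twist. For $a<M$ and $k=\deg P_a$
this gives
\[
\bigl(T_{a,a+1}^{(1)}\bigr)^k\,T_{a+1,a}(u+k-1)\cdots T_{a+1,a}(u)\,\xi
=(k!)^2\,\frac{\ell_{a+1}(u)\cdots\ell_{a+1}(u+k-1)}{P_a(u)}\,\xi .
\]
The case $a>M$ is similar, with $u$ replaced by $-u$ as in the proof.

As an illustration, let $\rho(u)=1+\nu u^{-1}$ with $\nu\in\C$. Then
\[
(\nabla^m1)(u)=\frac{\nu(\nu-1)\cdots(\nu-m+1)}{u(u+1)\cdots(u+m-1)} .
\]
The sequence terminates exactly when $\nu$ is a nonnegative integer, and
the polynomial is then $u(u+1)\cdots(u+\nu-1)$. In this case (\ref{key})
reduces to the familiar evaluation of $e^mf^m$ on a highest weight vector
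of $sl(2)$.

\end{document}
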